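# Gardner volume and satisfiability transition in fully connected asymmetric neural networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** Correlations between reciprocal synapses limit the ability of a recurrent network to store memories. The existing theory of this effect rests on non-rigorous replica and cavity calculations for strongly diluted networks. In this work we study the fully connected network with $N$ neurons and $\alpha N$ random patterns. For all $\alpha<2$ we prove an exact formula for the free entropy of Gaussian synaptic matrices with arbitrary reciprocal correlation. For $\alpha<1$ we deduce the Gardner volume at definite asymmetry and show that it is replica symmetric. The SAT/UNSAT transition driven by antisymmetry survives, but it lies strictly above the line predicted for diluted networks. We determine its position, the overlap $q_c<1$ of the last solutions, the subspace on which they spread, and the exponent with which their volume vanishes.

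## 1 Introduction

A recurrent network of binary neurons stores a memory as a fixed point of its dynamics [1]. Following Gardner [2], one can ask for the volume of the synaptic matrices that store a given set of random memories with margin $\kappa$. When the rows of the matrix are independent, each is a perceptron, and the answer is known rigorously [3]. Prescribing the correlation $\eta$ between $J_{ij}$ and $J_{ji}$ couples the rows and turns the problem into a matrix model.

This constraint satisfaction problem (CSP) was introduced by Gardner, Gutfreund and Yekutieli [4] (GGY in the following). For networks of connectivity $O(\log N)$ at load $\alpha$, they found a SAT/UNSAT transition on the line
$$\eta=-1+2\kappa^2\alpha ,\tag{1}$$
at which the overlap between solutions stays below one. Aguirre-López, Pastore and Franz [5] (APF) showed that the replica symmetric solution is stable there. From a model with one pattern, they argued that the solutions collapse on a manifold where reciprocal couplings are perfectly anticorrelated. Two issues remain:

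(i) The calculations are heuristic and assume site symmetry. The geometric picture for many patterns is inferred by analogy.

(ii) In the fully connected network the cumulant expansion of [4] cannot be truncated (see [6] for a different view). APF leave this case open, and we know of no later formula for its volume.

The main contribution of this paper is a rigorous solution of the fully connected model. Theorem 1 gives the free entropy of the soft ensemble of APF for extensively many patterns, and proves site symmetry. Theorem 5 gives the volume and the phase diagram at definite asymmetry for $\alpha<1$. Theorem 6 proves the geometric picture of APF in this setting, and shows that (1) must be replaced by a different curve.

Our derivation is a cavity argument in the spirit of [7], and it uses several known tools. The Gaussian limit of graph polynomials is classical [8] and was used to justify cavity computations in [9]. The free behavior of concatenated graph matrices underlies recent work on semidefinite programs [10, 11]. Langevin dynamics was used to prove replica symmetric formulas in [12, 13], and our Onsager term has the form of adaptive TAP theory [14]. A recent capacity calculation for matrix-valued memories [15] concerns a different, feed-forward model. What is specific here is that the same patterns define both the constraints and the covariance of the fields. We handle this by randomly deleting constraints, and we identify the free entropy through a convex–concave variational principle.

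The paper is organized as follows. Sec. 2 defines the CSP, Sec. 3 solves the soft ensemble, and Sec. 4 treats definite asymmetry and the transition. In Sec. 5 we compare with the diluted theory. Technical proofs are in the appendices.

## 2 CSP for the fully connected network

Let $\xi$ be an $N\times P$ matrix of independent uniform signs, with $P/N\to\alpha$, and put $\Xi=\xi/\sqrt N$. A synaptic matrix $J$ has zero diagonal and produces the fields $h=J\Xi$. It is a *solution* if
$$\xi_ah_a\ge\kappa\qquad\text{for every site }a=(i,\mu).\tag{2}$$
We write $X\cdot Y$ and $|X|$ for the Frobenius product and norm. We also set $J^\pm=(J\pm J^T)/2$ and $n_\pm(J)=|J^\pm|^2/N^2$.

The normalization and asymmetry constraints of [4, 5] are imposed with a tolerance $\delta$:
$$\frac1N\sum_i\Big(\Big|\frac1N\sum_jJ_{ij}^2-1\Big|+\Big|\frac1N\sum_jJ_{ij}J_{ji}-\eta\Big|\Big)\le\delta .\tag{3}$$
On this shell $n_\pm$ is within $\delta$ of $n_\pm^*=(1\pm\eta)/2$. The fractional volume $V_\delta$ is the fraction of the shell occupied by solutions. We always take $N\to\infty$ before $\delta\to0$.

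The *soft ensemble* starts from the Gaussian measure
$$\gamma(dJ)\propto\exp\Big(-\frac{|J^+|^2}{2\rho_+}-\frac{|J^-|^2}{2\rho_-}\Big)dJ,\qquad \rho=\frac{\rho_++\rho_-}2 .\tag{4}$$
The choice $\rho_\pm=1\pm\lambda$ is that of APF. Let $Z$ be the $\gamma$-probability of (2), and let $\pi$ be $\gamma$ conditioned on (2). Thermal averages are denoted by $\langle\cdot\rangle$ or by a bar.

The covariance $\mathcal C$ of $\gamma$ maps a matrix $A$ to $\rho_+A^++\rho_-A^-$ with the diagonal deleted. The covariance of the fields is
$$\mathcal LX=\mathcal C(X\Xi^T)\,\Xi .\tag{5}$$

Let $m$ be the Marchenko–Pastur law of $\Xi^T\Xi$. For $\theta>0$ define
$$D(\theta)=(1-\alpha)\!\int\!\log(\theta+\rho x)\,m(dx)+\frac\alpha2\iint\log\big[\theta^2+\rho\theta(x+y)+\rho_+\rho_-xy\big]\,m(dx)m(dy),\tag{6}$$
$$R=D',\qquad R_0=\int\frac{m(dx)}{\theta+\rho_+x},\qquad v=\frac1R-\theta,\qquad v_0=\frac1{R_0}-\theta .\tag{7}$$
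Appendix A shows that $R=\int(\theta+\ell)^{-1}\nu(d\ell)$, where $\nu$ is the limiting spectral law of $\mathcal L$. It has mean $\rho$ and positive variance. We write $\nu_0$ for the law of $\rho_+x$ under $m$.

Finally, $H(t)=\frac12\operatorname{erfc}(t/\sqrt2)$ and $M=-H'/H$. We use the identity $M'=M(M-t)$ and the bounds $0<M'<1$, $M''>0$ [16]. The letter $g$ denotes a standard Gaussian. For a random variable $f$ we put
$$f_0=\mathbb Ef,\qquad f_1=-\mathbb E\,gf,\qquad f_2=(\mathbb Ef^2-f_0^2-f_1^2)^{1/2}.$$

## 3 Soft ensemble: cavity approach

The order parameters are $\theta>0$, $r\in\mathbb R$ and $\sigma\ge0$. With
$$t=\frac{\kappa-r-\sigma g}{\sqrt v},\qquad f=\frac{M(t)}{\sqrt v},$$
they obey
$$vR=\mathbb EM'(t),\qquad r=(v_0-v)f_0,\qquad f_1^2=v_0'f_0^2+v'f_2^2 ,\tag{8}$$
where the functions (7) are evaluated at $\theta$.

**Theorem 1.** *Let $0<\alpha<2$, $\kappa\in\mathbb R$ and $\rho_\pm>0$. The system (8) has a unique solution, and $(NP)^{-1}\log Z$ converges in probability to*
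$$\Phi=\mathbb E\log H(t)-\tfrac12rf_0+\tfrac12R\sigma^2-\tfrac12(\log R+D).\tag{9}$$
*Under $\pi$, the norms $n_\pm$ converge in probability to*
$$n_\pm(\rho)=\frac{\rho_\pm}2+2\alpha\rho_\pm^2\,\partial_\pm\Phi,\qquad \partial_\pm\Phi=\tfrac12\big(f_0^2\,\partial_\pm v_0+f_2^2\,\partial_\pm v-\partial_\pm D\big).\tag{10}$$
*Here $\partial_\pm=\partial/\partial\rho_\pm$, taken at fixed $\theta$ in the last expression. Moreover site symmetry holds: the two row sums in (3) differ from their averages over $i$ by $o(1)$ in mean absolute value.*

For $\rho_+=\rho_-$ we have $v_0=v$ and $r=0$, and (8) reduces to Gardner's equations with a Gaussian prior. For $\rho_\pm=1\pm\lambda$ and $\alpha\to0$, the second equation becomes $r=\lambda M(\kappa-r)$, the one pattern equation of APF.

We first prove the formula for a regularized model. Take $p\in[\frac12,1)$, $\epsilon\in(0,1]$ and independent Bernoulli$(p)$ variables $\chi_a$, and set
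$$Z_{p,\epsilon}=\int d\gamma\prod_aw(\xi_ah_a)^{\chi_a},\qquad w(x)=H\Big(\frac{\kappa-x}{\sqrt\epsilon}\Big).$$
In the regularized version of (7)–(9), the laws $\nu,\nu_0$ are shifted by $\epsilon$, while $f$, $M'$ and $\log H$ are multiplied by an independent Bernoulli variable $\chi$. Until the end of this section, thermal averages refer to this model.

We work on an event $\mathcal E$ that depends only on $\xi$, has probability $1-o(1)$, and ensures $\|\Xi\|_{\rm op}\le4$. Matrices are set to zero outside it. Appendix B defines $\mathcal E$ and removes the regularization.

### 3.1 Gaussian cavity fields

Let $G^l$ be independent standard Gaussian $N\times N$ matrices, which we call the noise, and let $B^l=(\mathcal C^{1/2}G^l)\Xi$. For a sequence of random $N\times P$ matrices put $\|X\|^2=\limsup(NP)^{-1}\mathbb E|X|^2$.

The following lemma, proved in Appendix A, describes a typical entry of such a matrix. It refers to a probability space generated by a sign $\xi$, a Bernoulli variable $\chi$ and a Gaussian Hilbert space $\mathcal S$, all independent. We decompose its centered $L^2$ space orthogonally as $\mathbb R\xi\oplus\mathcal S\oplus\mathcal I$.

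**Lemma 2.** *There is a class of matrix sequences, containing $\xi$, $\chi$ and $B^l$, each of which has a symbol in $L^2$, denoted by the same letter. The following hold.*

*(a) The symbol map is linear and isometric, and the class is closed for $\|\cdot\|$. The map commutes with continuous entrywise functions of at most linear growth.*

*(b) Averaging over the noise acts as conditional expectation given $\xi$, $\chi$ and a closed subspace $\mathcal S_0\subset\mathcal S$. Every element of $\mathbb R\xi\oplus\mathcal S_0$ is a limit of symbols of matrices whose entry $a$ does not depend on $\chi_a$.*

*(c) $\mathcal L$ acts on centered symbols as a bounded nonnegative self-adjoint operator. For continuous $\varphi$ and $Y\in\mathcal I$,*
$$\varphi(\mathcal L)Y\in\Big(\int\varphi\,d\nu\Big)Y+\mathcal S,\qquad \varphi(\mathcal L)\xi\in\Big(\int\varphi\,d\nu_0\Big)\xi+\mathcal S,\qquad\varphi(\mathcal L)B^l\in\mathcal S ,$$
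*where $\nu,\nu_0$ are the unshifted laws.*

*(d) $(NP)^{-1}\xi\cdot X\to\mathbb E\,\xi X$ in probability.*

**Sampling.** The forces $F_a=\chi_a\xi_a(\log w)'(\xi_ah_a)$ are Lipschitz functions of the fields. Starting from $J^0=0$, iterate
$$J^{l+1}=(1-s)J^l+s\,\mathcal C(F^l\Xi^T)+\sqrt{2s}\,\mathcal C^{1/2}G^l,\qquad F^l=F(h^l),\quad h^l=J^l\Xi .\tag{11}$$
In the variable $\mathcal C^{-1/2}J$ this is the Langevin algorithm for a 1-strongly convex potential. The gradient has Lipschitz constant $L=1+\|\mathcal L\|_{\rm op}/\epsilon$.

By [17, Theorem 1], for $s\le2/(1+L)$ the Wasserstein distance from the Gibbs measure is at most $(1-s)^lW+1.65L\sqrt s\,N$, where $W$ is the initial distance. The relative entropy of the Gibbs measure with respect to $\gamma$ is at most $-\log Z_{p,\epsilon}$, which is $O(N^2)$ by Jensen's inequality. Talagrand's transport inequality then gives $W=O(N)$. Thus a number of steps independent of $N$ achieves any accuracy $\delta'N$.

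By Lemma 2, all $h^l$ and $F^l$ have symbols. They are centered because they change sign with $\xi$.

**Fields at deleted constraints.** Let $Y^l$ be the component of $F^l$ in $\mathcal I$. Let $\mathcal M_l$ be the smallest closed $\mathcal L$-invariant space containing $\xi$ and all $B^j,Y^j$ with $j<l$. By (c),
$$\mathcal M_l=\operatorname{span}(\xi,Y^0,\dots,Y^{l-1})\oplus(\mathcal M_l\cap\mathcal S).$$

We claim that $h^l\in\mathcal M_l$, and that the $Y^j$ with $j<l$ are functions of $\xi$, $\chi$ and $\mathcal M_l\cap\mathcal S$. Suppose this holds at step $l$. Then $F^l$ is a function of the same variables, so its projection on $\mathcal S$ lies in $\mathcal M_l$. Hence $Y^l$ is such a function too, and $F^l\in\mathcal M_{l+1}$. The recursion $h^{l+1}=(1-s)h^l+s\mathcal LF^l+\sqrt{2s}B^l$ completes the induction.

On $\{\chi=0\}$ we have $F^j=0$, so there $Y^j$ agrees with an element of $\mathbb R\xi\oplus\mathcal S$. The same is therefore true of $h^l$:
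$$h^l=u_l+\sqrt{V_l}\,g'\quad\text{on }\{\chi=0\},$$
where $u_l\in\mathbb R\xi\oplus\mathcal S_0$ and $g'$ is a standard Gaussian independent of $\xi,\chi,\mathcal S_0$.

Now let the sampling error tend to zero. For Lipschitz $\varphi$, the matrix $\langle\varphi(h_a)\rangle$ is the limit of the noise averages of $\varphi(h^l_a)$, so it has a symbol. Taking $\varphi(x)=x$ shows that $u_l$ converges to some $u\in\mathbb R\xi\oplus\mathcal S_0$. The $V_l$ are bounded, and we call a subsequential limit $v-\epsilon$.

Let $\langle\cdot\rangle_a$ be the cavity average, with constraint $a$ removed. It equals $\langle\cdot\rangle$ when $\chi_a=0$, and it does not depend on $\chi_a$. Neither do the approximations of $u$ given by (b). A mean square error restricted to $\chi_a=0$ is therefore $1-p$ times the unrestricted error. We conclude that
$$\langle\varphi(h_a)\rangle_a\ \text{ has the symbol }\ \mathbb E_{g'}\varphi\big(u+\sqrt{v-\epsilon}\,g'\big).\tag{12}$$
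The function $\varphi$ may also depend on $\xi_a$.

**Self-consistency.** Write $u=r\xi+\sigma\xi g$, where $\xi g$ is a unit vector of $\mathcal S_0$. We restore the constraint using $\langle\varphi\rangle\langle w^{\chi_a}\rangle_a=\langle\varphi\,w^{\chi_a}\rangle_a$. The functions $w$, $w'$ and $xw(x)$ are Lipschitz, so (12) gives
$$\bar F=\xi f,\qquad \bar h=u+(v-\epsilon)\bar F,\qquad f=\chi M(t)/\sqrt v .$$
Gaussian integration by parts at finite $N$ gives $\bar h=\mathcal L\bar F$.

Put $\beta=p\,\mathbb EM'(t)/v$ and $\theta=1/\beta-v>0$. Then $f_1=\beta\sigma$ and $\bar F=f_0\xi-\beta\sigma\xi g+Y$, where $Y\in\mathcal I$ has norm $f_2$. This norm is positive because $f$ depends on $\chi$. Combining these identities,
$$\bar F=(\mathcal L+\epsilon+\theta)^{-1}\big[(r+f_0/\beta)\,\xi+Y/\beta\big].$$
We apply Lemma 2(c) to this equation in three ways.

- Projecting on $\mathcal I$ gives $\beta=R$. Hence $v=v(\theta)$, and the first equation in (8) holds.
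- Projecting on $\xi$ gives $f_0=R_0(r+f_0/R)$, which is the second equation.
- Taking norms gives $f_0^2+f_1^2+f_2^2=(1+v_0')f_0^2+(1+v')f_2^2$, which is the third.

So the regularized system (8) has a solution. By (d),
$$(NP)^{-1}\partial_\kappa\log Z_{p,\epsilon}=-(NP)^{-1}\xi\cdot\bar F\to-f_0 .\tag{13}$$

### 3.2 Variational free entropy

Define $\Psi$ on $[0,\infty)$ by $\Psi(0)=0$ and
$$\Psi(M(t))=\log H(t)+tM(t)-\tfrac12M(t)^2.$$
Then $\Psi'(M)=t-M$ and $M\Psi'(M)=-M'$. The bounds on $M'$ and $M''$ show that $\Psi$ is strictly convex and that $x\mapsto\Psi(e^x)$ is concave.

Next let $\mathcal K=-\frac12(\log R+D)$. By Jensen's inequality $\mathcal K\le0$, and $\mathcal K(\infty)=0$. We have $v'>0$ and
$$\frac{d\mathcal K}{d\log v}=\frac{vR}2=\frac{1-\theta R}2,$$
which decreases with $\theta$. Hence $\mathcal K$ is strictly concave in $\log v$.

Call a square integrable function $f(\chi,g)\ge0$ *admissible* if it vanishes on $\{\chi=0\}$ and $f_1\ge0$. For such $f$ set
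$$\mathcal Q(f)=\tfrac12\sup_{\theta>0}\big[v_0f_0^2+vf_2^2-\theta f_1^2\big],\qquad \mathcal F(f,\theta)=\mathcal Q(f)-\kappa f_0+\mathbb E\Psi(\sqrt v f)+\mathcal K(\theta).\tag{14}$$

**Lemma 3.** *With or without regularization, $\mathcal F$ is strictly convex in $f$ and strictly concave in $\log v$. Every solution of (8) is a saddle point of $\mathcal F$, with value $\Phi$. In particular, the solution is unique.*

*Proof.* By the Cauchy–Schwarz inequality,
$$v(\theta)f_2^2=\min\Big\{\int\ell\varphi^2d\nu+\theta\operatorname{Var}_\nu\varphi\ :\ \int\varphi\,d\nu=f_2\Big\},$$
and likewise for $v_0f_0^2$. Thus $v$ and $v_0$ are concave in $\theta$. By Lagrange duality, $2\mathcal Q$ is the minimum of $\int\ell\varphi_0^2d\nu_0+\int\ell\varphi^2d\nu$ over functions with means $f_0,f_2$ such that
$$(\operatorname{Var}_{\nu_0}\varphi_0+\operatorname{Var}_\nu\varphi)^{1/2}\le f_1.$$
So $\mathcal Q$ is convex in $(f_0,f_1,f_2)$, and it increases with $f_2$. Since $f_0,f_1$ are linear in $f$ and $f_2$ is a seminorm, $\mathcal Q$ is convex in $f$. The first assertion follows from the properties of $\Psi$ and $\mathcal K$.

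Consider a solution of (8). The first equation says that $\partial_\theta\mathcal F=0$, and it also gives $f_1=R\sigma$. The third says that the supremum in (14) is attained at $\theta$. Hence $\mathcal Q$ has the subgradient
$$\nabla\mathcal Q=v_0f_0+v(f-f_0+f_1g)+\theta f_1g=r+\sigma g+vf ,\tag{15}$$
where we used the second equation. On $\{\chi=1\}$ this equals $\kappa-\sqrt v\,\Psi'(\sqrt vf)$, so $f$ minimizes $\mathcal F(\cdot,\theta)$.

Substituting $2\mathcal Q=\mathbb E\,f\nabla\mathcal Q$ in (14) gives (9). Strictness makes the saddle point unique, and it determines $r$ and $\sigma$. ∎

Since $\nabla\mathcal Q=\kappa+\sqrt v(M-t)$ on the support of $f$, the same substitution gives a second form of the value:
$$\Phi=-\tfrac12\kappa f_0+\mathbb E\Psi(\sqrt vf)+\mathcal K+\tfrac12vR .\tag{16}$$

We can now integrate (13). The saddle inequalities give
$$\Phi(\kappa')\le\Phi(\kappa)-(\kappa'-\kappa)f_0(\kappa).$$
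Thus $\Phi$ is concave in $\kappa$, with supergradient $-f_0$. The function $\log Z_{p,\epsilon}$ is also concave in $\kappa$, by Prékopa's theorem. By (13), the increments of $(NP)^{-1}\log Z_{p,\epsilon}$ converge to those of $\Phi$.

Both functions vanish as $\kappa\to-\infty$. For the first, this holds uniformly in $N$ by Jensen's inequality. For the second, $\Phi\le\max_\theta\mathcal F(0,\theta)\le0$, while for every $\theta$
$$\Phi\ge\inf_{x\ge0}\big[-\kappa x+\Psi(\sqrt vx)\big]+\mathcal K(\theta).$$
The infimum tends to zero as $\kappa\to-\infty$, and we then let $\theta\to\infty$. This proves (9) for the regularized model. Appendix B completes the proof of Theorem 1.

## 4 Definite asymmetry and the satisfiability transition

From now on $0<\alpha<1$ and $\kappa\ge0$. Rescaling $J$ reduces the soft ensemble to $\rho_+=1$ and $\rho_-=1/\tau$, with $\tau=\rho_+/\rho_-$ and margin $K=\kappa/\sqrt{\rho_+}$. In these units
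$$R=(1-\alpha)\!\int\!\frac{2\tau\,m(dx)}{2\tau\theta+(1+\tau)x}+\frac\alpha2\iint\frac{\big[4\tau\theta+(1+\tau)(x+y)\big]\,m(dx)m(dy)}{2\tau\theta^2+(1+\tau)\theta(x+y)+2xy}.\tag{17}$$
The support of $m$ is bounded away from zero, so $R$ is smooth up to $\tau=0$. The same is true of $D+(1-\alpha/2)\log\tau$.

For $\tau\ge0$, define $k=k(\theta)$ by $H(k)=\theta R$ and put $\hat f=(k-g)_+$. Explicitly,
$$\hat f_1=1-H(k),\qquad \hat f_0=k\hat f_1-H'(k),\qquad \hat f_2^2=k\hat f_0+\hat f_1-\hat f_0^2-\hat f_1^2 .$$
At large margin the system (8) reduces to one equation for $\theta$:
$$v_0'\hat f_0^2+v'\hat f_2^2=\hat f_1^2 .\tag{18}$$
At its root we set
$$b=vk+(v_0-v)\hat f_0,\qquad e(\tau)=\frac{\alpha\hat f_0}b .\tag{19}$$

**Lemma 4.** *Equation (18) has a unique root for each $\tau\ge0$, and the following hold.*

*(a) For $\tau>0$, the minimum of $n_++\tau n_-$ over solutions converges in probability to $\kappa^2e(\tau)$.*

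*(b) The function $e$ is concave and $C^1$ on $[0,\infty)$, with*
$$e'=\frac{\alpha\hat f_2^2\,\partial_\tau R}{(bR)^2},\qquad \alpha<e<\frac{\alpha}{1-\alpha}.$$

*(c) If $K\to\infty$ and $\tau\to\tau_0<\infty$, the solution $\theta$ of (8) tends to the root at $\tau_0$. Also $(K-r)/\sigma\to k$, $\sigma/K\to v/b$, and $f/K\to\hat f/b$ in $L^2$.*

The proof is in Appendix C.

### 4.1 The phase diagram

For $|\eta|<1$ let
$$\Delta=\inf_{\tau>0}\frac{n_+^*+\tau n_-^*-\kappa^2e(\tau)}{1+\tau}.$$

**Theorem 5.** *If $\Delta<0$ and $\delta$ is small, then with high probability the shell (3) contains no solution. If $\Delta>0$, then $N^{-2}\log V_\delta=\Sigma+O(\delta)+o(1)$ in probability, where*
$$\Sigma=\min_{\rho_\pm>0}\Big\{\alpha\Phi+\frac14\sum_\pm\Big(\frac{1\pm\eta}{\rho_\pm}-1-\log\frac{1\pm\eta}{\rho_\pm}\Big)\Big\}.\tag{20}$$
*In this case the overlap $J\cdot J'/N^2$ of two independent uniform solutions in the shell concentrates at $q=|\bar J|^2/N^2$, where $\bar J$ is the mean of $\pi$ at the minimizer.*

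*Proof.* The first statement follows from Lemma 4(a). For the second, put $\lambda_\pm=1/(2\rho_\pm)$. The expression in braces is convex in $\lambda$, being a limit of log-Laplace transforms up to affine terms. By (10), its gradient is $n_\pm^*-n_\pm(\rho)$. Two inequalities show that its minimum is attained.

First, let $\mathcal N_\pm$ be the space of zero-diagonal symmetric (antisymmetric) matrices $A$ with $A\xi=0$. With high probability $\xi$ has rank $P$, so each space has dimension $\frac12(1-\alpha)^2N^2+o(N^2)$. The constraints (2) do not involve the components of $J$ in these spaces. Under $\pi$ these components remain independent centered Gaussians, and therefore
$$n_\pm(\rho)\ge\tfrac12(1-\alpha)^2\rho_\pm .\tag{21}$$

Second, consider a density proportional to $e^{-U}$ on a convex set of dimension $d$, with $U$ convex and minimal at $J_*$. Convexity and integration by parts give
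$$\langle U\rangle-U(J_*)\le\langle(J-J_*)\cdot\nabla U\rangle\le d.$$
Applied to $\pi$, this reads
$$\lambda_+n_+(\rho)+\lambda_-n_-(\rho)\le\lambda_+\kappa^2e(\tau)+1 .\tag{22}$$

By (21), the function decreases in $\lambda_\pm$ whenever that coordinate is small. By (22), it increases along rays once $(\lambda_++\lambda_-)\Delta>1$. So it has a minimizer, at which $n_\pm(\rho)=n_\pm^*$.

At this point site symmetry shows that $\pi$ gives the shell probability $1-o(1)$. On the shell the Gaussian density is constant up to a factor $e^{O(\delta)N^2}$. This gives the volume of the solutions. The same argument without patterns, with $\rho_\pm=1\pm\eta$, gives the volume of the shell. Their ratio is (20).

The uniform measure on the solutions in the shell has density at most $e^{O(\delta)N^2}$ with respect to $\pi$. Since $\pi$ is strongly log-concave, it has Gaussian concentration at speed $N^2$. Hence the overlap is within $O(\sqrt\delta)+o(1)$ of $q$ with high probability. ∎

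Thus replica symmetry holds whenever $\alpha<1$ and $\Delta>0$. At $\kappa=0$ this includes every $\eta\in(-1,1)$.

### 4.2 Asymptotic behavior at the critical line

Define
$$\eta_c=-1+2\kappa^2e(0),\qquad q_c=\kappa^2\big(e(0)+e'(0)\big).\tag{23}$$
For every $\alpha<1$, we have $q_c<1$ on an interval of positive margins.

**Theorem 6.** *Suppose $\kappa>0$ and $q_c<1$. The problem is UNSAT for $\eta<\eta_c$ and SAT for $\eta_c<\eta<1-2\kappa^2e'(0)$. The threshold satisfies*
$$-1+2\kappa^2\alpha<\eta_c<-1+\frac{2\kappa^2\alpha}{1-\alpha}.\tag{24}$$
*As $\eta\downarrow\eta_c$, after $N\to\infty$:*

*(i) the overlap $q$ tends to $q_c$;*

*(ii) $J-\bar J$ is within distance $o(N)$ of $\mathcal N_-$;*

*(iii) $\Sigma/\log(\eta-\eta_c)$ tends to*
$$\zeta=\frac14+\alpha-\frac{\alpha^2}4-\frac\alpha2H(k),\tag{25}$$
*where $k$ is taken at the root of (18) for $\tau=0$.*

*Proof.* If $\eta<\eta_c$, a small $\tau$ shows that $\Delta<0$. Now put
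$$d_+=n_+^*-\kappa^2e(0)=\tfrac12(\eta-\eta_c),\qquad d_-=n_-^*-\kappa^2e'(0).$$
Concavity gives $e(\tau)\le e(0)+\tau e'(0)$, so $\Delta\ge\min(d_+,d_-)$. This proves the SAT statement, and (24) follows from Lemma 4(b).

As $\eta\downarrow\eta_c$ we have $d_-\to1-q_c>0$. Inequality (22) gives $\lambda_+d_++\lambda_-d_-\le1$, so $\rho_\pm\ge d_\pm/2$. Conversely, (21) bounds $\rho_-$. Removing the $\mathcal N_+$ component of a solution leaves a solution, so Lemma 4(a) with $\tau\downarrow0$ gives $\frac12(1-\alpha)^2\rho_+\le d_+$. Therefore
$$\rho_+\asymp\eta-\eta_c,\qquad\rho_-\asymp1,$$
and Lemma 4(c) applies with $\tau_0=0$.

In rescaled units, (10) reads
$$\frac{n_-^*}{\rho_+}=\frac1{2\tau}+\alpha f_2^2\frac{\partial_\tau R}{R^2}+\alpha\,\partial_\tau D .$$
Since $\partial_\tau D=-(1-\alpha/2)/\tau+O(1)$, we obtain
$$n_-^*=\tfrac12(1-\alpha)^2\rho_-+\kappa^2e'(0)+o(1).$$
The first term on the right is the normalized variance of the $\mathcal N_-$ component of $J$. It therefore tends to $1-q_c$. The total normalized variance is $1-q$, so $\limsup q\le q_c$.

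For the reverse inequality, note that $\bar J$ is a solution, with $n_\pm(\bar J)\le n_\pm^*+o(1)$. For each fixed $\tau'>0$, Lemma 4(a) gives, up to $o(1)$,
$$n_+(\bar J)\ge\kappa^2e(\tau')-\tau',\qquad n_-(\bar J)\ge\frac{\kappa^2e(\tau')-n_+^*}{\tau'}.$$
Letting $\eta\downarrow\eta_c$ and then $\tau'\downarrow0$ gives $\liminf q\ge q_c$. This proves (i). It also shows that $\mathcal N_-$ carries all the variance in the limit, which is (ii) under $\pi$. The statement passes to the shell by concentration, as in Theorem 5.

Finally, $\Phi$ is invariant under $(\rho_\pm,\kappa)\mapsto(c^2\rho_\pm,c\kappa)$. Together with (10) and $\partial_K\Phi=-f_0$, this gives
$$\sum_\pm\lambda_\pm n_\pm^*=\tfrac12+\tfrac\alpha2Kf_0.$$
Insert this and (16) in (20). The terms containing $Kf_0$ cancel, leaving
$$\Sigma=\alpha\,\mathbb E\Psi(M(t))+\alpha\mathcal K+\tfrac14\log\rho_++O(1).$$
Here $\mathcal K=\frac12(1-\alpha/2)\log\tau+O(1)$ and $\Psi(M(t))=-\log(1+t_+)+O(1)$. By Lemma 4(c),
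$$\mathbb E\log(1+t_+)=(1-H(k)+o(1))\log K.$$
Since $\tau\asymp K^{-2}\asymp\rho_+\asymp\eta-\eta_c$, the coefficients of the logarithms add up to (25). ∎

## 5 Discussion

The mechanism proposed by APF is confirmed in the fully connected network. At $\eta_c$ the symmetric part of the couplings freezes. The solutions still spread over an affine space of antisymmetric fluctuations, of dimension $\frac12(1-\alpha)^2N^2$, and the overlap stays concentrated. Their volume vanishes as $(\eta-\eta_c)^{(\zeta+o(1))N^2}$.

The phase diagram, however, differs from the diluted one. Summing the constraints (2) gives $J^+\cdot\xi\xi^T\ge\kappa PN^{3/2}$. By the Cauchy–Schwarz inequality this implies $\eta\ge-1+2\kappa^2\alpha$ in the limit, so the line (1) is the bound saturated by the Hebb matrix. In a fully connected network this bound is never attained.

One can understand the gap by noting that $J^-$ has no effect on the symmetric part of $\Xi^Th$, which accounts for a fraction $\alpha/2$ of the fields. At small load, Appendix C gives
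$$e(0)=\frac\alpha{1-\alpha}\Big(1+O\big(e^{-1/(4\alpha)}\big)\Big).$$
The leading term is the value for the pseudo-inverse rule [18], and it agrees with (1) only to first order in $\alpha$. In addition, this transition exists for all $\alpha<1$, whereas in the diluted theory it requires $\alpha<1/2$.

Our results have three limitations. The tolerance in (3) is an average over neurons: the UNSAT statements apply to the exact row constraints, but on the SAT side we have not excluded $o(N)$ exceptional rows. For $1\le\alpha<2$ we have solved the soft ensemble, but some values of $\eta$ may not be reached by any $\rho_\pm>0$, and replica symmetry breaking remains possible there. Finally, we have not proved the diluted formulas of GGY. It would be interesting to interpolate between the two theories by taking connectivity $cN$ with $0<c<1$.

## Appendix A. Details of the graph expansion

We prove Lemma 2.

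**Diagrams.** Vertices are of neuron or pattern type, and there are two kinds of edges.

- An edge between a neuron and a pattern has one of the labels $\xi$, $\hat\chi$, $\xi\hat\chi$, where $\hat\chi$ is the standardized $\chi$.
- An edge between two neurons is oriented and has a label $G^l$.

The labels on a given pair are centered and orthonormal, and different pairs are independent.

A *diagram* is a graph with a left and a right terminal and no double edges. It is built from single edges by series compositions, and by parallel compositions of diagrams whose terminals have opposite types. If $\Gamma$ has $d$ internal vertices, define
$$X_\Gamma(i,j)=N^{-d/2}\sum\prod_{\text{edges}}\text{label}.$$
The sum runs over injective, type-preserving assignments of indices that give the terminals the values $i,j$. Transposition reverses the diagram.

A diagram from a neuron to a pattern is uniquely a parallel composition of at most one edge and some series diagrams. The latter correspond to the connected components of its interior.

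To each series diagram from a neuron to a pattern, attach an independent centered Gaussian $g_\Gamma$. Its variance is $|\mathrm{Aut}\,\Gamma|\,\alpha^{d'}$, where $d'$ counts internal pattern vertices. Let $\mathcal S$ be the closed span of these Gaussians, and $\mathcal S_0$ the closed span of those without noise edges.

To a general diagram attach the label of its direct edge, if any, times the Wick product of the Gaussians of its series components. These variables form an orthogonal basis of the centered $L^2$ space. The space $\mathcal I$ is spanned by the parallel diagrams and the edges $\hat\chi$, $\xi\hat\chi$.

**Moments.** Expand $\mathbb E\prod_rX_{\Gamma_r}(a)$ according to the coincidences among the indices of all $d$ internal vertices. A term vanishes if some index is used only once. Otherwise there are at most $d/2$ distinct indices. The prefactor $N^{-d/2}$ then leaves only the terms in which every index is used exactly twice.

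In such a term, each edge with an internal endpoint must meet an edge with the same label in the partner diagram. The pairing therefore propagates along connected components. It matches series components of different factors by label-preserving isomorphisms. This is Wick's formula for the basis variables.

Thus $\xi_a$, $\chi_a$ and the series entries $X_\Gamma(a)$ converge jointly in moments to $\xi$, $\chi$ and $g_\Gamma$. Apply the same formula to the square of a difference. It shows that a general $X_\Gamma(a)$ is within $o(1)$ in $L^2$ of its basis polynomial evaluated at these entries.

The count has two further consequences.

1. An injective sum over $d$ non-isolated vertices of any labeled graph has $L^2$ norm $O(N^{d/2})$.
2. The row average $N^{-1}\sum_jX_\Gamma(i,j)X_{\Gamma'}(i,j)$ converges in $L^2$ to a constant, which is zero unless $\Gamma\cong\Gamma'$.

For the second, expand the second moment with right terminals $j\ne j'$. Assigning $j$ or $j'$ to an internal vertex costs a factor $N^{-1/2}$. In the remaining terms, a component attached to $j$ cannot match one attached to $j'$, so the expectation factorizes.

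**Symbols.** A polynomial in $\xi,\chi,g_\Gamma$ defines a matrix by substituting $\xi_a,\chi_a,X_\Gamma(a)$. We call the polynomial its symbol. This map is isometric, and we extend it by closure. Polynomial entries have bounded moments, so the restriction to $\mathcal E$ has no effect.

If some matrices have symbols, their entries at a uniformly chosen site converge jointly with those of any polynomial matrix, in law and in second moment. The distance from a continuous function of linear growth to a polynomial matrix therefore converges to the corresponding $L^2$ distance. Polynomials are dense, which proves (a).

Averaging over the noise kills exactly the diagrams containing a noise edge. A series diagram does not use the pair of its terminals. These two facts give (b), and consequence 2 gives (d).

**Multiplication.** Multiply $X_\Gamma$ on the right by $\Xi$ or $\Xi^T$, as its type requires. Write $\Gamma\xi$ for $\Gamma$ followed by an edge $\xi$. Up to an error whose mean square per entry vanishes, the product is
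$$X_{\Gamma\xi}+c\,\mathbf 1\{\Gamma=\Gamma'\xi\}\,X_{\Gamma'},\qquad X_\emptyset=\sqrt N\,I .\tag{26}$$
Here $c=\alpha$ if the right terminal of $\Gamma$ is a pattern, and $c=1$ otherwise.

To see this, consider an off-diagonal entry. If the new terminal index is unused in $\Gamma$, we obtain $X_{\Gamma\xi}$. Otherwise it equals the index of an internal vertex $z$. The edge from $z$ to the old right terminal is then created, or has its label multiplied by $\xi$. There are $d$ summed vertices and the prefactor is $N^{-(d+1)/2}$.

By consequence 1, this term is negligible unless a summed vertex becomes isolated. That happens only when $\Gamma=\Gamma'\xi$ and $z$ is the right terminal of $\Gamma'$. The free sum then gives $cX_{\Gamma'}$. By consequence 2, the diagonal entries are $\sqrt N(c\,\mathbf 1\{\Gamma=\xi\}+o(1))$. This proves (26).

The operator $\mathcal C$ deletes $X_\emptyset$ and combines each diagram with its reverse. Hence $\mathcal L$ maps finite combinations of diagrams to such combinations, up to negligible errors. It is bounded, self-adjoint and nonnegative on symbols because it is so at finite $N$.

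**Spectral measures.** Start from a basis element $Y\in\mathcal I$. By (26), $\mathcal L^nY$ is a combination of diagrams consisting of $Y$ or its reverse, with paths of $\xi$ edges attached at the ends. The coefficients do not depend on $Y$. All these diagrams are series, except $Y$ itself. Thus $\mathcal L^nY\in c_nY+\mathcal S$.

Starting from $B^l$, only series diagrams occur, since a noise edge alone has the wrong terminal types.

Given $\xi$, the matrix $Y=\xi\hat\chi$ has uncorrelated entries of unit variance. Therefore $c_n=\lim(NP)^{-1}\mathbb E\operatorname{tr}\mathcal L^n$.

Deleting the diagonal in (5) is a perturbation of rank at most $N$. Without it, the nonzero spectrum of $\mathcal L$ is that of $J\mapsto\mathcal C(J\Xi\Xi^T)$. In an eigenbasis of $\Xi\Xi^T$, each pair of eigenvalues $x,y$ gives a $2\times2$ block with trace $\rho(x+y)$ and determinant $\rho_+\rho_-xy$. The $N$ remaining blocks of size one are negligible. These eigenvalues have limiting law $(1-\alpha)\delta_0+\alpha m$. Hence
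$$(NP)^{-1}\log\det(\theta+\mathcal L)\to D(\theta),$$
and $c_n=\int\ell^nd\nu$. Expanding (6) at large $\theta$ gives mean $\rho$ and variance $\alpha(2\rho^2-\rho_+\rho_-)>0$.

Finally, let $\Gamma_j$ be the path of $2j+1$ edges labeled $\xi$. Equation (26) gives
$$\mathcal L\Gamma_0=\rho_+(\Gamma_1+\Gamma_0),\qquad\mathcal L\Gamma_j=\rho_+\big(\Gamma_{j+1}+(1+\alpha)\Gamma_j+\alpha\Gamma_{j-1}\big)\quad(j\ge1).$$
Up to the factor $\rho_+$, this is the recurrence of the monic orthogonal polynomials of $m$. The spectral measure of $\xi$ is therefore $\nu_0$. Polynomial approximation of $\varphi$ completes the proof of (c). ∎

## Appendix B. Removal of the regularization

**A coercivity bound.** We use the following case of [19, Theorem II]. Let $A$ be a $d\times P$ matrix of independent signs with $d\asymp P$, and let $E$ be a closed subset of the unit sphere. Suppose that
$$\mathscr E=\sqrt d-\mathbb E\max_{x\in E}g\cdot x,$$
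with $g$ a standard Gaussian vector, is at least a positive constant times $\sqrt d$. Then $\min_E|Ax|\ge\mathscr E/2$, except with probability smaller than any fixed power of $1/P$.

For each $i$, apply this to $A=(\xi_{i\mu}\xi_{j\mu})_{j\ne i,\mu}$ and the nonnegative unit vectors. Here $\mathscr E\ge\sqrt{N-1}-\sqrt{P/2}$, so the hypothesis holds when $\alpha<2$. Summing over rows gives, with high probability,
$$X\cdot\mathcal LX\ge c|X|^2\qquad\text{whenever all }\xi_aX_a\ge0 .\tag{27}$$
The event $\mathcal E$ consists of (27) and $\|\Xi\|_{\rm op}\le4$.

Let $\Lambda(\epsilon)=-\log Z_{p,\epsilon}$. Since $\bar J=\mathcal C(\bar F\Xi^T)$, the bound (27) and the transport inequality give
$$c|\bar F|^2\le|\mathcal C^{-1/2}\bar J|^2\le2\Lambda .$$

As a function of a shift of the fields, $Z_{p,\epsilon}$ is log-concave and solves the heat equation in $\epsilon$. Its logarithmic gradient is $\bar F$. Hence $\Lambda'\ge-\frac12|\bar F|^2\ge-\Lambda/c$, and so
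$$\Lambda(\epsilon)\le e^{(\epsilon'-\epsilon)/c}\Lambda(\epsilon'),\qquad0\le\epsilon<\epsilon' .\tag{28}$$
Jensen's inequality gives $\Lambda(1)\le CNP$. It follows that $\mathbb Ef^2\le C$, uniformly in $p$ and $\epsilon$, and locally uniformly in $\kappa$ and $\rho_\pm$.

**Compactness.** We have $v\le\rho+1$. The identity $u=(\mathcal L+\epsilon-v)\bar F$ then bounds $r$ and $\sigma$.

Suppose $v\to0$ along a sequence of parameters. Then $\sqrt vf\to0$ in $L^2$, so $1-\theta R=p\,\mathbb EM'(t)\to0$. This forces $\theta\to\infty$. But then $v$ approaches $\rho+\epsilon$, a contradiction.

So $v$ is bounded below, and $t$ has bounded mean and variance. Thus $\mathbb EM'(t)$ stays away from 0 and 1. Since $\theta=v\,[(p\,\mathbb EM')^{-1}-1]$, it stays in a compact subset of $(0,\infty)$.

Every limit point as $(p,\epsilon)\to(1,0)$ solves (8). By Lemma 3 this solution is unique. The order parameters and the value $\Phi_{p,\epsilon}$ therefore converge, also when $\kappa$ and $\rho_\pm$ vary along a convergent sequence. In particular the limit is continuous in these parameters.

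**Convergence of $\log Z$.** Jensen's inequality gives
$$0\le\log Z_{p,\epsilon}-\log Z_{1,\epsilon}\le C_\epsilon\sum_a(1-\chi_a)\big(1+\langle h_a^2\rangle\big).$$
By the Brascamp–Lieb inequality, $\langle h_a^2\rangle\le\bar h_a^2+\|\mathcal L\|_{\rm op}$. Also $(1-\chi)\bar h$ has symbol $(1-\chi)u$. For large $N$ the expected right side is thus at most $C'_\epsilon(1-p)NP$, and the result extends to $p=1$.

To remove $\epsilon$, use (28) and the lower bound on $w$ at a slightly smaller margin:
$$e^{\epsilon/c}\log Z_{1,\epsilon}(\kappa)\le\log Z(\kappa)\le\log Z_{1,\epsilon}(\kappa-\epsilon^{1/4})-NP\log H(-\epsilon^{-1/4}).$$
Divide by $NP$, let $N\to\infty$ and then $\epsilon\to0$. Both bounds tend to $\Phi$, which proves (9).

**Typical norms.** Regard $\mathcal F$ as a function of $(f,v)$. Let $(f^j,v^j)$ be the saddle points at two nearby parameter values, $j=1,2$. The saddle inequalities give
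$$\mathcal F_2(f^2,v^1)-\mathcal F_1(f^2,v^1)\le\Phi_2-\Phi_1\le\mathcal F_2(f^1,v^2)-\mathcal F_1(f^1,v^2).$$
By continuity of the saddle point, the derivative of $\Phi$ is the explicit derivative of $\mathcal F$.

The supremum in $\mathcal Q$ has a unique interior maximizer, because $v_0$ is strictly concave. At fixed $v$, the function $\mathcal K=\frac12[\log(\theta+v)-D(\theta)]$ is stationary in $\theta$. Both can thus be differentiated at fixed $\theta$. This gives the formula for $\partial_\pm\Phi$ in (10), and also $\partial_\kappa\Phi=-f_0$.

Varying $1/\rho_\pm$ generates the exponential moments of $N^2n_\pm$ under $\pi$. Differentiability of the limit and Chernoff's bound give the convergence of $n_\pm$, in probability and in thermal mean.

**Site symmetry.** Compare $\pi$ with the regularized measure at margin $\kappa-\epsilon^{1/4}$. Their relative entropy is at most
$$\log Z_{p,\epsilon}(\kappa-\epsilon^{1/4})-\log Z(\kappa)-NP\log H(-\epsilon^{-1/4}).$$
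This is an arbitrarily small multiple of $N^2$ for suitable $p$ and $\epsilon$. By the transport inequality for strongly log-concave measures and by (11), a sample from $\pi$ can be coupled to some $J^l$ within an arbitrarily small multiple of $N$.

By (26), $J^l$ is a limit of finite combinations of diagrams with two neuron terminals. For these, the row sums in (3) converge to constants, by consequence 2 of Appendix A. On bounded sets, the mean absolute change of the row sums is at most $C|J-J'|/N$. Site symmetry follows, and Theorem 1 is proved. ∎

## Appendix C. Details of the large-margin limit

We prove Lemma 4. The functional $\mathcal Q$ remains convex at $\tau=0$, as the increasing limit of convex functionals. Likewise $v$ remains concave in $\theta$.

**Existence of the root.** As $\theta\to0$ we have $k\to\infty$ and $\hat f_0\to\infty$, while $v_0'(0)=\alpha/(1-\alpha)>0$. The left side of (18) is therefore larger for small $\theta$.

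For large $\theta$ we use two bounds. Since $0\le\theta/(\theta+\ell)\le1$, we have $v'\le(1-H(k))/H(k)$. The Hermite expansion gives
$$\hat f_2^2\le\tfrac12\operatorname{Var}(\partial_g\hat f)=\tfrac12H(k)(1-H(k)).$$
Hence $v'\hat f_2^2\le\hat f_1^2/2$. As $\theta\to\infty$, $v_0'\to0$, and $\hat f_0/\hat f_1$ is bounded because $k$ decreases. The right side of (18) is then larger, so a root exists.

**Uniqueness and bounds.** At a root, the computation (15) gives $\nabla\mathcal Q(\hat f)=b+v(g-k)_+$. Comparing with $\theta=0$ in (14), where $v_0(0)=1-\alpha$ and $v(0)>0$, we obtain
$$b\hat f_0=2\mathcal Q(\hat f)>(1-\alpha)\hat f_0^2 .$$
So $b>0$ and $e<\alpha/(1-\alpha)$.

The subgradient inequality gives, for every admissible $f$,
$$f_0-\mathcal Q(f)\le\frac e{2\alpha}-\frac vb\,\mathbb E\big[(g-k)_+f\big],\tag{29}$$
with equality at $f=\hat f/b$. Thus $e/(2\alpha)$ is the maximum of $f_0-\mathcal Q$, and every maximizer vanishes on $\{g>k\}$. Two roots must therefore have the same $k$. Since $\theta R$ is strictly increasing, they coincide.

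The trial function $f=1$ has $\mathcal Q=1/2$, so (29) gives $e>\alpha$.

The unique root is a sign change, and so it depends continuously on $\tau\ge0$. The envelope argument of Appendix B, applied to the maximum of $f_0-\mathcal Q$, gives the stated formula for $e'$. This formula is continuous at $\tau=0$.

**Convergence of the order parameters.** Put $\omega=\sigma/\sqrt v$ and $k=(K-r)/\sigma$, and replace $\hat f$ by $M(\omega(k-g))/\omega$. Then (8) is equivalent to (18) together with
$$1-\theta R=\mathbb EM'(\omega(k-g)),\qquad K\sqrt v=\omega b .$$
The first of these determines $k$ uniquely. Since $0\le M(t)-t_+\le M(0)$, the functions $k$, $\hat f$ and $b$ extend continuously to $\omega=\infty$. There they agree with those of Sec. 4.

Take a small rectangle in $(\theta,\omega/K)$ around the root at $\tau_0$ and the value $\sqrt v/b$. Choose its $\theta$-side short compared with the other side. For large $K$ and $\tau$ near $\tau_0$, equation (18) changes sign between one pair of opposite sides, and $\omega b/K-\sqrt v$ between the other pair. The Poincaré–Miranda theorem gives a solution inside. By Lemma 3 it is the solution of (8), which proves (c).

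**The minimum norm.** Fix $\tau>0$, and let $e_N$ be the minimum of $n_++\tau n_-$ over solutions at margin 1. At margin $K$,
$$e^{-CN^2}e^{-(K+1)^2N^2e_N/2}\le Z\le e^{-K^2N^2e_N/2}.$$
The upper bound holds because the solution set is convex and lies in a separating half-space. For the lower bound, translate the symmetric set $\{\max_a|h_a|\le1\}$ by $K+1$ times the minimizer. The translate consists of solutions. Its measure is bounded below by the Cameron–Martin formula and Šidák's inequality.

By (16) and (c), $-2\alpha\Phi/K^2\to e(\tau)$ as $K\to\infty$. Hence $e_N\to e(\tau)$ in probability, and (a) follows by scaling. As a limit of minima of affine functions, $e$ is concave. ∎

**Small load.** At $\tau=0$, use in (29) a multiple of $f=(k'-g)_+$ with $k'=(2\alpha)^{-1/2}$. We have $f_2^2\le e^{-1/(4\alpha)}$, while $v(0)$ and $v'(0)$ are $O(1/\alpha)$. The slope of the bracket in (14) at $\theta=0$ tends to $-1/2$ as $\alpha\to0$, so the supremum is attained there. It follows that
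$$e(0)\ge\frac{\alpha f_0^2}{(1-\alpha)f_0^2+v(0)f_2^2}.$$
Together with $e(0)<\alpha/(1-\alpha)$, this gives the expansion in Sec. 5.
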